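\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{setup}[theorem]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[A short proof of the theorem of Tits type]
{A short proof of the theorem of Tits type for compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of De-Qi Zhang's theorem of Tits type for compact K\"ahler
manifolds. The rank bound comes from one inequality between eigenvalues and a
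count of the facets through a vertex of a polyhedron.
\end{abstract}

\maketitle

\section{Introduction}

Our base field is $\C$. The aim of this note is a short proof of the following
theorem of Zhang \cite[Theorem 1.1]{Zh}, which settled the {\it conjecture of
Tits type} of Keum, Oguiso and Zhang \cite{KOZ}.

\begin{theorem}\label{ThA}
Let $G \le \Aut(X)$, where $X$ is a compact K\"ahler manifold of dimension
$n \ge 2$. Then at least one of the following is true.
\begin{itemize}
\item[(1)] $G$ has a subgroup isomorphic to $\Z * \Z$, and so has non-abelian
free subgroups of every countable rank.
\item[(2)] Some subgroup $G_1$ of finite index in $G$ has solvable and
Z-connected image $G_1|H^{1,1}(X)$. The set $N(G_1)$ of its elements of null
entropy is a normal subgroup, and $G_1/N(G_1) \cong \Z^{\oplus r}$ with
$r \le n-1$.
\end{itemize}
\end{theorem}

A linear group is called {\it Z-connected} when its Zariski closure is
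connected. Theorem \ref{ThA} reduces at once to the first part of the next
statement, which is \cite[Theorem 1.2]{Zh}. As usual, $a(X)$, $q(X)$ and
$\kappa(X)$ are the algebraic dimension, the irregularity and the Kodaira
dimension, and $\Aut_0(X)$ is the identity component of $\Aut(X)$.

\begin{theorem}\label{ThB}
With $X$ and $G$ as above, assume that $G|H^{1,1}(X)$ is solvable and
Z-connected. Then $N(G)$ is a normal subgroup and $G/N(G) \cong \Z^{\oplus r}$
with $r \le n-1$. In the boundary case $r = n-1$ we have $a(X) \in \{0,n\}$,
$\kappa(X,-K_X) \le 0$, and one of the following.
\begin{itemize}
\item[(1)] The Albanese map of $X$ is bimeromorphic.
\item[(2)] $q(X) = 0$ and $\kappa(X) = 0$.
\item[(3)] $q(X) = 0$, $\kappa(X) = -\infty$ and $\Aut_0(X)$ is trivial. If $X$
is also projective and uniruled, then it is rationally connected.
\end{itemize}
\end{theorem}

The list in \cite{Zh} has a fourth, almost homogeneous case. A later result of
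Fu and Zhang \cite{FZ} shows that this case is empty.

Fix a K\"ahler class $\omega$. For $g \in \Aut(X)$ and $0 \le p \le n$, the
$p$-th {\it degree} and {\it dynamical degree} are
$$\delta_p(g) := g^*\omega^p \cdot \omega^{n-p}, \hskip 2pc
d_p(g) := \lim_{k \to \infty} \delta_p(g^k)^{1/k}.$$
Thus $d_0 = d_n = 1$ and $d_p(g^{-1}) = d_{n-p}(g)$. Write $\rho$ for the
spectral radius. By Gromov \cite{Gr03} and Yomdin \cite{Yo} (see
\cite[\S 3]{Di}), the topological entropy of $g$ is
\begin{equation}\label{GY}
h(g) = \max_{0 \le p \le n} \log d_p(g) = \log \rho\bigl(g^*|H^*(X,\C)\bigr).
\end{equation}

Besides (\ref{GY}), our proof of Theorem \ref{ThA} quotes three classical results.
\begin{itemize}
\item[(T)] (Tits \cite[Theorem 1]{Ti}.) A subgroup of $\GL_m(\C)$ with no
subgroup isomorphic to $\Z * \Z$ is virtually solvable.
\item[(LK)] (Lie--Kolchin \cite[Corollary 10.5]{Bo}.) A solvable Z-connected
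subgroup of $\GL_m(\C)$ preserves a complete flag.
\item[(H)] (Hodge index theorem \cite{Gr90}; see \cite[\S 2]{Di}.) For K\"ahler
classes $c_1, \dots, c_{n-2}, b$, the form
$Q(x,y) = c_1 \cdots c_{n-2} \cdot x \cdot y$ is negative semi-definite on
$\{x \in H^{1,1}(X,\R) \mid Q(x,b) = 0\}$.
\end{itemize}

The abelian case of Theorem \ref{ThA} is due to Dinh and Sibony \cite{DS}, who
work with common nef eigenvectors. A solvable group may have too few of these.
The proof in \cite{Zh} replaces them by an inductively built quasi nef sequence.
It needs the Lie--Kolchin theorem for cones of \cite{KOZ}, Birkhoff's
Perron--Frobenius theorem, and an analysis of the equality case of (H) for
limits of products of nef classes. The later accounts known to us, by Dinh
\cite{Di} and, in arbitrary characteristic, by Hu \cite{Hu20}, follow the same
plan. The proof below needs none of these four tools, and involves no
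eigenvector in a cone and no class on the boundary of the K\"ahler cone.

\begin{remark}
$ $
\begin{itemize}
\item[(1)] Our geometric input is the eigenvalue inequality of Lemma \ref{gap}.
For $p = 1$ it goes back to Truong \cite{Tr}; see also \cite{BFJ} and \cite{DF}.
The estimate of $2 \times 2$ minors behind it is essentially that of Hu and
Jiang \cite[Theorem 2.10, Lemma 3.1]{HJ} and Hu \cite[Proposition 2.4]{Hu26}.
They derive it from a Ptolemy inequality and apply it to the degree growth of a
single map. We prove what we need directly from (H).
\item[(2)] The integrality argument in Claim \ref{lattice} is the one used in
\cite{DS} and \cite{Zh}. The step we believe to be new is Claim \ref{vertex},
which turns the eigenvalue inequality into the rank bound.
\item[(3)] The simplification concerns Theorem \ref{ThA} and the first part of
Theorem \ref{ThB}, whose proofs end with Claim \ref{vertex}. The boundary case
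is added for completeness. There we follow the outline of \cite{Zh} and quote
further results, among them the product formula for dynamical degrees, which is
used for a similar purpose in \cite{Di}.
\end{itemize}
\end{remark}

\noindent
{\bf Why does non-commutativity cause no trouble?}

We look only at eigenvalues, and those of triangular matrices multiply whether
or not the matrices commute. The logarithms of their moduli, in degrees
$p = 1, \dots, n-1$, embed $G/N(G)$ as a lattice in a real vector space $E$. In
$E$ consider the polyhedron on which all the logarithms of degree $p$ are at
most $p(n-p)$. This bound is strictly concave in $p$, so Lemma \ref{gap} lets at
most one logarithm of each degree attain it. At a vertex, at least $\dim E$ of
them do. Hence $\dim E \le n-1$.

\section{Proof of Theorems \ref{ThA} and \ref{ThB}}

\begin{setup}\label{Vp}
{\bf The spaces $V_p$ and their monomials}

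Let $W_p \subseteq H^{2p}(X,\R)$ be the span of the products of $p$ classes of
$H^{1,1}(X,\R)$. Let $V_p$ be the quotient of $W_p$ by the subspace orthogonal
to $W_{n-p}$. The group $\Aut(X)$ acts on $V_p$ by pullback, and the
intersection pairing $V_p \times V_{n-p} \to \R$ is perfect.

Fix a basis $S$ of $H^{1,1}(X,\R)$ made of K\"ahler classes. A
{\it $p$-monomial} is a product of $p$ elements of $S$, repetitions allowed. The
$p$-monomials span $V_p$. The constants implied by $O(\cdot)$ and $\asymp$ will
depend only on $X$, $\omega$ and $S$, never on $g$.

For a large constant $c$, the classes $c\omega - \alpha$ and $c\alpha - \omega$
are K\"ahler for all $\alpha \in S$. A product of $n$ K\"ahler classes is
positive. Replacing one factor at a time, we therefore get
\begin{equation}\label{size}
g^*A \cdot B \asymp \delta_p(g) \hskip 2pc (g \in \Aut(X), \ 0 \le p \le n)
\end{equation}
for every $p$-monomial $A$ and every $(n-p)$-monomial $B$.
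\end{setup}

\begin{lemma}\label{gap}
Let $g \in \Aut(X)$ and $1 \le p \le n-1$. Let $\lambda_1, \dots, \lambda_m$ be
the complex eigenvalues of $g^*|V_p$, listed with multiplicity. Then
$\max_i |\lambda_i| = d_p(g)$, and
$$|\lambda_i \lambda_j| \le d_p(g) \sqrt{d_{p-1}(g) \, d_{p+1}(g)}
\hskip 2pc \text{for } i \ne j.$$
\end{lemma}

\begin{proof}
Write $\delta_p$ for $\delta_p(g)$. We first show that, for $p$-monomials
$A, A'$ and $(n-p)$-monomials $B, B'$,
\begin{equation}\label{minor}
(g^*A \cdot B)(g^*A' \cdot B') - (g^*A \cdot B')(g^*A' \cdot B)
= O\bigl(\delta_p \sqrt{\delta_{p-1}\delta_{p+1}}\bigr).
\end{equation}

Suppose that each pair differs in at most one factor, say $A = C\alpha$,
$A' = C\alpha'$, $B = Db$ and $B' = Db'$, with $C, D$ monomials and
$\alpha, \alpha', b, b' \in S$. Put $a = g^*\alpha$, $a' = g^*\alpha'$ and
$Q(x,y) = g^*C \cdot D \cdot x \cdot y$. By (\ref{size}), the values of $Q$ are
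$\asymp \delta_{p+1}$ on $\{a,a'\}^2$, $\asymp \delta_p$ on
$\{a,a'\} \times \{b,b'\}$, and $\asymp \delta_{p-1}$ on $\{b,b'\}^2$. So the
classes
$$x := a' - \frac{Q(a',b)}{Q(a,b)} \, a, \hskip 2pc
y := b' - \frac{Q(b',b)}{Q(b,b)} \, b$$
have bounded coefficients, and $Q(x,x) = O(\delta_{p+1})$,
$Q(y,y) = O(\delta_{p-1})$. Both are $Q$-orthogonal to $b$, so (H) and the
Cauchy--Schwarz inequality give $Q(x,y)^2 \le Q(x,x) \, Q(y,y)$. This proves
(\ref{minor}) in the present case, since its left side equals
$Q(a,b) \, Q(x,b') = Q(a,b) \, Q(x,y)$.

In general, both products in (\ref{minor}) are $\asymp \delta_p^2$. By the mean
value theorem, (\ref{minor}) is therefore equivalent to
$$\log \frac{(g^*A \cdot B)(g^*A' \cdot B')}{(g^*A \cdot B')(g^*A' \cdot B)}
= O\bigl(\sqrt{\delta_{p-1}\delta_{p+1}} \, / \, \delta_p\bigr).$$
Pass from $A$ to $A'$, and from $B$ to $B'$, one factor at a time. The logarithm
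then telescopes into a sum of $p(n-p)$ logarithms of the kind just treated. Thus
(\ref{minor}) always holds.

Now choose bases $(A_i)$ of $V_p$ and $(B_j)$ of $V_{n-p}$ made of monomials,
and put $M(g) = (g^*A_i \cdot B_j)_{i,j}$. Then $M(g^k) = T^k M(\id)$, where $T$
is the matrix of $g^*|V_p$ and $M(\id)$ is invertible. Applied to $g^k$, the
estimates (\ref{size}) and (\ref{minor}) read
$$\|M(g^k)\| \asymp \delta_p(g^k), \hskip 2pc
\|{\wedge^2} M(g^k)\| =
O\Bigl(\delta_p(g^k) \sqrt{\delta_{p-1}(g^k) \, \delta_{p+1}(g^k)}\Bigr).$$
Take $k$-th roots and let $k \to \infty$. We get $\rho(T) = d_p(g)$ and
$\rho(\wedge^2 T) \le d_p(g)\sqrt{d_{p-1}(g) \, d_{p+1}(g)}$, which is the lemma.
\end{proof}

\begin{remark}\label{red}
Theorem \ref{ThA} follows from the first part of Theorem \ref{ThB}. Indeed, if
$G|H^{1,1}(X)$ contains $\Z * \Z$, then lifts of the two generators generate a
free subgroup of $G$; and $\Z * \Z$ contains free groups of all countable ranks.
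Otherwise, by (T), $G|H^{1,1}(X)$ has a solvable subgroup $H$ of finite index.
The intersection of $H$ with the identity component of its Zariski closure has
finite index in $H$ and is dense in that component. Its preimage in $G$ is the
required $G_1$.
\end{remark}

\begin{setup}
{\bf Proof of Theorems \ref{ThA} and \ref{ThB}}
\end{setup}

Assume from here on that $G|H^{1,1}(X)$ is solvable and Z-connected. By (LK),
$G$ preserves a complete flag in $H^{1,1}(X)$. It then preserves one in
$H^{1,1}(X)^{\otimes p}$, and one in the quotient $V_p \otimes \C$. The diagonal
entries are characters $\chi_{p,i} : G \to \C^*$, $1 \le i \le \dim V_p$, whose
values at $g$ are the eigenvalues of $g^*|V_p$ with multiplicity. Consider the
homomorphism
$$\psi : G \to \bigoplus_{p=1}^{n-1} \R^{\dim V_p}, \hskip 2pc
g \mapsto \bigl(\log |\chi_{p,i}(g)|\bigr)_{p,i},$$
and let $E$ be the real span of its image. For $x = (x_{p,i}) \in E$ put
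$L_p(x) := \max_i x_{p,i}$ if $1 \le p \le n-1$, and $L_0 = L_n := 0$. By Lemma
\ref{gap}, $L_p(\psi(g)) = \log d_p(g)$ for all $p$.

\begin{claim}\label{lattice}
$\Ker(\psi) = N(G)$, and $\psi(G)$ is a lattice in $E$. Hence $N(G)$ is a normal
subgroup, and $G/N(G) \cong \Z^{\oplus r}$ with $r = \dim E$.
\end{claim}

\begin{proof}
By (\ref{GY}), $h(g) = \max_p L_p(\psi(g))$. So $h(g) = 0$ if $\psi(g) = 0$.
Conversely, if $h(g) = 0$, then $h(g^{-1}) = 0$ too. Neither $\psi(g)$ nor
$-\psi(g)$ has a positive coordinate, and $\psi(g) = 0$.

Let $\psi(g)$ range over a bounded set. Then $h(g)$ is bounded, and by
(\ref{GY}) so are the roots of the characteristic polynomial of $g^*|H^*(X,\R)$.
This polynomial is monic, of fixed degree, with integer coefficients, so it has
finitely many possible values. Each $\chi_{p,i}(g)$ is one of its roots. Thus
$\psi(g)$ takes finitely many values, and $\psi(G)$ is discrete.
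\end{proof}

\begin{claim}\label{vertex}
Let $b_0, \dots, b_n$ be real numbers with $b_0 = b_n = 0$ and
$b_{p-1} + b_{p+1} < 2b_p$ for $1 \le p \le n-1$, for instance $b_p = p(n-p)$.
Then there is an $x \in E$ with $L_p(x) = b_p$ for at least $r$ values of $p$ in
$\{1, \dots, n-1\}$. In particular, $r \le n-1$.
\end{claim}

\begin{proof}
By Lemma \ref{gap}, every $x \in \psi(G)$ satisfies
\begin{equation}\label{trop}
x_{p,i} + x_{p,j} \le L_p(x) + \tfrac12 \bigl(L_{p-1}(x) + L_{p+1}(x)\bigr)
\hskip 2pc (i \ne j).
\end{equation}
Both sides are continuous and positively homogeneous in $x$, and the positive
multiples of the lattice points are dense in $E$. So (\ref{trop}) holds on all
of $E$.

By concavity $b_p \ge 0$, so the polyhedron
$$P := \{x \in E \mid x_{p,i} \le b_p \ \text{ for all } p, i\}$$
contains $0$. Call $(p,i)$ {\it active} at $x \in P$ if $x_{p,i} = b_p$, and
choose $x \in P$ with as many active pairs as possible. There are at least
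$r = \dim E$ of them. Otherwise some nonzero $v \in E$ vanishes at all the
active pairs, and after a change of sign $v$ has a positive coordinate. Moving
from $x$ in the direction $v$ for as long as we stay in $P$, we would gain an
active pair and lose none.

On the other hand, for $i \ne j$, (\ref{trop}) gives
$$x_{p,i} + x_{p,j} \le b_p + \tfrac12 (b_{p-1} + b_{p+1}) < 2b_p.$$
So distinct active pairs have distinct $p$, and the claim follows.
\end{proof}

{\it This completes the proof of Theorem \ref{ThA} and of the first part of
Theorem \ref{ThB}.} We turn to the boundary case. The next lemma takes the place
of \cite[Lemma 2.10]{Zh}.

\begin{lemma}\label{fib}
Let $\pi : X \dashrightarrow Y$ be a dominant meromorphic map to a compact
K\"ahler manifold of dimension $k$, with $0 < k < n$. If every $g \in G$
descends to a bimeromorphic self-map $g_Y$ of $Y$, then $r \le n-2$.
\end{lemma}

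\begin{proof}
The product formula \cite{DNT} (see \cite[\S 4]{Di}) states that
$$d_p(g) = \max_s \, d_s(g_Y) \, d_{p-s}(g|\pi),$$
where the dynamical degrees $d_s(g_Y)$, $0 \le s \le k$, and the relative ones
$d_t(g|\pi)$, $0 \le t \le n-k$, are log-concave sequences starting with $1$.
Hence the $n$ successive ratios of the $d_p(g)$ are those of these two sequences
taken together. Since $d_k(g_Y) = 1$, some $k$ of the $n$ slopes
$L_p(x) - L_{p-1}(x)$ have sum zero at $x = \psi(g)$. This condition on $x$
defines a closed cone, so it holds on all of $E$.

Now let $(b_p)$ be the sequence with $b_0 = 0$ and slopes
$n-1, n-2, \dots, 1, -n(n-1)/2$. It satisfies the hypothesis of Claim
\ref{vertex}, and no $k$ of its slopes have sum zero. If $r = n-1$, the claim
gives an $x \in E$ with $L_p(x) = b_p$ for all $p$, a contradiction.
\end{proof}

Assume finally that $r = n-1$. A meromorphic image of $X$ has a K\"ahler model
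\cite{Va}. So by Lemma \ref{fib}, every $G$-equivariant meromorphic image of $X$
has dimension $0$ or $n$. Applied to the algebraic reduction, this gives
$a(X) \in \{0,n\}$.

Neither $K_X$ nor $-K_X$ is big. Otherwise $m \, c_1(X) - \omega$ would be
pseudo-effective for some $m \in \Z$, whence
$\delta_1(g) \le m \, c_1(X) \cdot \omega^{n-1}$ for all $g \in G$. Then
$d_1(g) \le 1$, and $h(g) = 0$ by the log-concavity of the $d_p(g)$. This
contradicts $r \ge 1$. The maps given by multiples of $\pm K_X$ are equivariant,
so $\kappa(X) \le 0$ and $\kappa(X,-K_X) \le 0$.

If $q(X) > 0$, then the Albanese image has dimension $n$. So $X$ carries a
nonzero holomorphic $n$-form, and $\kappa(X) = 0$. For such $X$ the Albanese map
is surjective with connected fibres \cite[Theorem 24]{Ka}, and we are in Case (1).

Outside Cases (1) and (2), we thus have $q(X) = 0$ and $\kappa(X) = -\infty$.
Since $q(X) = 0$, the group $\Aut_0(X)$ is linear algebraic
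\cite[Theorem 5.5, Corollary 5.8]{Fu}. There is an equivariant meromorphic
quotient of $X$ whose general fibres are the closures of the orbits of
$\Aut_0(X)$ \cite[Theorem 4.1, Lemma 4.2]{Fu}. If $\Aut_0(X)$ were non-trivial,
this quotient would be a point, and $X$ would be unirational, hence projective.
But a projective manifold on which a linear algebraic group has a dense open
orbit has big anticanonical divisor \cite[Theorem 1.2]{FZ}, which we have
excluded. So $\Aut_0(X)$ is trivial. If $X$ is projective and uniruled, then the
base of its maximal rationally connected fibration \cite[IV.5]{Ko} has dimension
less than $n$, so it is a point. We are in Case (3), and Theorem \ref{ThB} is
proved.

\vskip 1pc
Lemma \ref{gap} sees only the part of the cohomology generated by
$(1,1)$-classes. We do not know whether this restriction is needed.

\begin{question}
Does the inequality of Lemma $\ref{gap}$ hold for the eigenvalues of $g^*$ on
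the whole of $H^{p,p}(X)$?
\end{question}

\end{document}
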